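\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{forest}
\forestset{default preamble={for tree={circle,draw,minimum size=1.6em,inner sep=1pt}}}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Fa\`a di Bruno's formula for chains by cutting one edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnston and Prochno expressed every partial derivative of a composition
$F^{(1)}\circ\ldots\circ F^{(m)}$ of smooth maps on $\R^N$ as a sum over labelled
trees. We prove their formula by one short induction. Taking one derivative by the
chain rule and the others by the Leibniz rule splits the problem into two smaller
ones, and cutting one edge at the root splits the trees in the same way. The case of
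two maps is not needed as a lemma, and Taylor expansions play no part.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The one dimensional case}
The idea of this note can be seen with two smooth functions $f,g:\R\to\R$. For a finite
set $S$, write $D^S$ for the derivative of order $|S|$, so that each element of $S$
names one differentiation. Fa\`a di Bruno's formula reads
\begin{align}\label{eq:classical}
D^S[f\circ g]=\sum_{\pi}\big(D^{\pi}[f]\circ g\big)\prod_{B\in\pi}D^B[g],
\end{align}
where $\pi$ runs over the partitions of $S$, each regarded as a set of blocks.

The usual proof differentiates the right-hand side and keeps track of the ways in which
a new element can enter a partition. One can work on the left-hand side instead. Choose
$a\in S$, carry out that differentiation by the chain rule, and apply the Leibniz rule
to the resulting product $(f'\circ g)\,g'$. This gives
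\begin{align}\label{eq:bell}
D^S[f\circ g]=\sum_{B\,:\,a\in B\subseteq S}D^{S\setminus B}[f'\circ g]\;D^B[g].
\end{align}
A partition of $S$ amounts to a block $B$ containing $a$ and a partition of
$S\setminus B$, so \eqref{eq:classical} follows by induction. This much is classical:
\eqref{eq:bell} is the recurrence for the Bell polynomials \cite{Bell,Riordan}, indexed
by subsets.

\subsection{Longer chains}
Suppose now that $g$ is itself a composition. Then \emph{both} factors on the right of
\eqref{eq:bell} are derivatives of chains, the first with fewer differentiations and
the second with fewer functions. There is therefore no need to solve the problem for two
functions first. Moreover, the trees that index the answer obey the same recurrence,
since removing the branch that carries the leaf $a$ leaves two smaller trees.

We use this observation to prove the main theorem of Johnston and Prochno
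\cite[Theorem 2.1]{JP}, for every dimension, every number of maps and every order of
differentiation. The only calculus required is the first order chain rule and the
Leibniz rule for two factors.

\subsection{Structure of the paper}
There are two further sections.
\begin{itemize}
\item Section \ref{sec:statement} defines the trees, states the formula as Theorem
\ref{thm:main}, and compares our argument with earlier ones.
\item Section \ref{sec:proof} gives the proof, followed by some other settings in which
it applies.
\end{itemize}

\section{The multivariate formula}\label{sec:statement}

\subsection{Multi-indices and the Leibniz rule}
We keep close to the notation of \cite{JP}. Put $[N]:=\{1,\ldots,N\}$ and
$\partial_k:=\partial/\partial x_k$. A \emph{label} is a pair $a=(j,r)$ in
$[N]\times\mathbb{Z}_{\geq0}$, and its \emph{type} is $\tau(a):=j$. For a finite set $S$
of labels, let
\begin{align*}
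D^S:=\prod_{a\in S}\partial_{\tau(a)}.
\end{align*}
The derivative $D^\alpha$ belonging to a multi-index $\alpha$ is the case
$S=[\alpha]:=\{(j,r):1\leq r\leq\alpha_j\}$. For a map $F:\R^N\to\R^N$ we write
$D^S_i[F]:=D^S[F_i]$ and $D^\alpha_i[F]:=D^\alpha[F_i]$.

The Leibniz rule for smooth $p,q:\R^N\to\R$ takes the form
\begin{align}\label{eq:leibniz}
D^S[pq]=\sum_{B\subseteq S}D^{S\setminus B}[p]\;D^B[q].
\end{align}
To see this, use the product rule once for each label, and let $B$ record the
differentiations that fall on $q$.

\subsection{Labelled rooted trees}
In a finite rooted tree, \emph{generation} $l$ is the set $V_l$ of vertices at distance
$l$ from the root. For $m\geq1$, let $\FF_{i,S}(m)$ be the set of finite rooted trees in
which every vertex $v$ has a type $\tau(v)\in[N]$, and
\begin{itemize}
\item the root has type $i$;
\item $V_m$ is the set $S$, with its given types, and there are no later generations;
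\item every vertex in $V_1,\ldots,V_{m-1}$ has a child.
\end{itemize}
Two trees are identified if there is an isomorphism between them that preserves the
root, the types and the labels. For nonempty $S$ these are exactly the \emph{final trees
of length $m$} of \cite{JP}. For empty $S$ there is a single tree, the bare root.

The \emph{outdegree} $\mu(v)$ is the multi-index whose $k^{\text{th}}$ entry is the
number of children of $v$ of type $k$.

\subsection{Fa\`a di Bruno's formula for chains}
A \emph{chain} is a tuple $F^*=(F^{(1)},\ldots,F^{(m)})$ of smooth maps $\R^N\to\R^N$.
It assigns to each $\cT\in\FF_{i,S}(m)$ a function on $\R^N$, the \emph{energy}
\begin{align*}
\cE_{F^*}(\cT):=\prod_{l=1}^m\;\prod_{v\in V_{l-1}}
\Big(D^{\mu(v)}_{\tau(v)}[F^{(l)}]\circ F^{(l+1)}\circ\ldots\circ F^{(m)}\Big).
\end{align*}

\begin{thm}[Johnston and Prochno \cite{JP}]\label{thm:main}
For every chain $F^*=(F^{(1)},\ldots,F^{(m)})$, every $i\in[N]$ and every finite set $S$
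of labels,
\begin{align}\label{eq:main}
D^S_i\big[F^{(1)}\circ\ldots\circ F^{(m)}\big]
=\sum_{\cT\in\FF_{i,S}(m)}\cE_{F^*}(\cT).
\end{align}
\end{thm}

Taking $S=[\alpha]$ gives the statement as it appears in \cite{JP}.

We now turn to earlier proofs, referring to Johnson \cite{Johnson} for the history of
the classical formula. The proof in \cite[Section 5]{JP} has two stages. The first treats
$m=2$ by induction on $\alpha$: each energy is differentiated, and the terms are sorted
into two families and matched with two ways of inserting a leaf. The second is an
induction on $m$, with a further bijection that glues a tree onto every vertex of the
first generation. Hardy \cite{Hardy} and Ma \cite{Ma} give short combinatorial proofs for
two maps, and Alexander \cite{Alexander} reduces the insertion argument in one variable
to a single sentence. These supply the first stage only.

Hartmann takes a different route. In \cite{Hartmann1} he shows by a remainder estimate
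that Taylor polynomials compose, and obtains the partition formula for two maps by
polarisation. In \cite{Hartmann2} he derives the formula for chains of polynomial maps in
an algebra with square-zero generators, and then transfers it to $C^n$ maps between
Banach spaces through their Taylor polynomials.

The proof below has one induction and one bijection, which adds or removes a single
edge. It does not use the formula for two maps, and it never differentiates an energy.
It needs no remainder estimate, reduction to polynomials or auxiliary algebra.

Both of its ingredients are known. The recurrence is Bell's, and Natalini and Ricci
\cite{NR} have a version for chains in one variable; see also \cite{BNR}. Attaching one
rooted tree to the root of another is the Butcher product \cite{Butcher}, and the use of
trees to index derivatives goes back to Cayley \cite{Cayley}. Our contribution is to
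observe that the recurrence and the product match term by term, and that this alone
proves Theorem \ref{thm:main}. We have not found this proof in the literature.

\section{Proof of the multivariate formula}\label{sec:proof}

\subsection{Cutting one edge}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $m+|S|$, for all chains and all $i$ at once. If $m=1$ or
$S=\varnothing$, the only tree is the root with the elements of $S$ as its children, and
its energy is the left-hand side of \eqref{eq:main}.

Otherwise fix $a\in S$, and put $F:=F^{(1)}$, $G^*:=(F^{(2)},\ldots,F^{(m)})$ and
$G:=F^{(2)}\circ\ldots\circ F^{(m)}$. The chain rule gives
$D^{\{a\}}_i[F\circ G]=\sum_k\big((\partial_kF_i)\circ G\big)\,D^{\{a\}}_k[G]$. Applying
$D^{S\setminus\{a\}}$ by \eqref{eq:leibniz}, we obtain
\begin{align}
D^S_i[F\circ G]
&=\sum_{k=1}^N\;\sum_{B\,:\,a\in B\subseteq S}
D^{S\setminus B}_i\big[(\partial_kF)\circ G\big]\;D^B_k[G]\label{eq:split}\\
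&=\sum_{k=1}^N\;\sum_{B\,:\,a\in B\subseteq S}\;
\sum_{\substack{\cT'\in\FF_{i,S\setminus B}(m)\\ \cT''\in\FF_{k,B}(m-1)}}
\cE_{(\partial_kF,G^*)}(\cT')\;\cE_{G^*}(\cT'').\label{eq:pairs}
\end{align}
The second line is the inductive hypothesis, which applies to the first factor because
$|S\setminus B|<|S|$, and to the second because $G^*$ has length $m-1$.

Make the root of $\cT''$ a new child of the root of $\cT'$. The result is a tree
$\cT\in\FF_{i,S}(m)$. Every such tree arises from exactly one quadruple
$(k,B,\cT',\cT'')$, found by cutting the first edge on the path from the root to $a$
(Figure \ref{fig:cut}).

The corresponding summand in \eqref{eq:pairs} is $\cE_{F^*}(\cT)$. Indeed, the root gains
a child of type $k$, which accounts for $\partial_k$. Every other vertex keeps its
factor: its type and outdegree are unchanged, and the vertices of $\cT''$ move one
generation later, just as the maps of $G^*$ stand one place later in $F^*$. This proves
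\eqref{eq:main}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tabular}{c@{\qquad\qquad}c@{\qquad\qquad}c}
\begin{forest}
[$i$ [$k$, edge=dashed [ [$a$] [$b$] ] [ [$c$] ] ] [ [ [$d$] ] ] ]
\end{forest}
&
\begin{forest}
[$i$ [ [ [$d$] ] ] ]
\end{forest}
&
\begin{forest}
[$k$ [ [$a$] [$b$] ] [ [$c$] ] ]
\end{forest}
\\[1ex]
$\cT$ & $\cT'$ & $\cT''$
\end{tabular}
\caption{Cutting the dashed edge, with $m=3$, $S=\{a,b,c,d\}$ and $B=\{a,b,c\}$. Only the
types $i$ and $k$ are shown. When $B=S$, the tree $\cT'$ is the bare root.}
\label{fig:cut}
\end{figure}

\subsection{Other settings}
The following remarks are not needed for Theorem \ref{thm:main}.

\begin{rem}
Maps of class $C^{|S|}$ suffice, since $\partial_kF$ is then of class $C^{|S|-1}$ and
$|S\setminus B|\leq|S|-1$. The dimensions may also vary. If
$F^{(l)}:\R^{N_l}\to\R^{N_{l-1}}$, take the types in generation $l$ from $[N_l]$, and let
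$k$ run over $[N_1]$ in the proof.
\end{rem}

\begin{rem}
The chain rule and the Leibniz rule hold for formal power series over a commutative
$\mathbb{Q}$-algebra. The proof therefore applies to such series whenever
$F^{(2)},\ldots,F^{(m)}$ have no constant term. Taking constant terms in \eqref{eq:main}
gives the coefficient formula from which the commutative inversion theorems of \cite{JP}
are derived.
\end{rem}

\begin{rem}
The argument also covers the setting of \cite{Hartmann2}. Let $F^{(l)}:E_l\to E_{l-1}$
be $C^{|S|}$ maps between Banach spaces, fix $s\in E_m$, and let $D^S$ differentiate once
along each of the vectors $u_a\in E_m$, $a\in S$. Discard the types, and give the leaf
$a$ the value $u_a$. For a vertex of $V_{l-1}$ with $r$ children, take the
$r^{\text{th}}$ Fr\'echet derivative of $F^{(l)}$ at
$F^{(l+1)}\circ\ldots\circ F^{(m)}(s)$, and apply it to the values of the children to
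obtain the value of the vertex. The energy of a tree is the value of its root.

Then $D^S[F^{(1)}\circ\ldots\circ F^{(m)}](s)$ is the sum of the energies. In the proof,
the sum over $k$ disappears and $\partial_kF$ is replaced by the derivative
$DF:E_1\to L(E_1,E_0)$. The products in \eqref{eq:split} and \eqref{eq:pairs} become the
action of an operator on a vector, which is bounded and bilinear and so obeys
\eqref{eq:leibniz}.
\end{rem}

\end{document}
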